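\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Pf}{P_{\mathrm{free}}}
\newcommand{\Rf}{R_{\mathrm{free}}}
\newcommand{\PfD}{P^D_{\theta,\mathrm{free}}}
\newcommand{\RfD}{R^D_{\mathrm{free}}}
\newcommand{\Df}{\cD_{\mathrm{free}}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

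\title{Exponential accuracy of Cartesian PML truncation\\
at high frequency, by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averseng, Galkowski, and Spence proved that, for black-box Helmholtz
problems, the error caused by a Cartesian perfectly matched layer (PML) is
exponentially small in the frequency and in the width and strength of the
layer. We give a short proof of their theorem using the method of images and
one Neumann series, with no microlocal analysis.
\end{abstract}

\section{Introduction}

A perfectly matched layer (PML) \cite{Be94} replaces the radiation condition
in a scattering problem by a complex stretching of the coordinates outside a
bounded region, followed by truncation with a Dirichlet condition. When the
stretching is radial, the resulting error is exponentially small in the width
and strength of the layer \cite{LS98}, and also in the frequency \cite{GLS23}.

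For a Cartesian PML, exponential convergence at fixed frequency was proved in
\cite{KP10,BP13}. Bounds that are also exponential in the frequency were
obtained in \cite{CX13} when there is no scatterer, and in \cite{WZ26,LWY26}
for star-shaped Dirichlet obstacles. Averseng, Galkowski, and Spence
\cite[Theorem 2.1]{AGS26} proved such a bound for every black-box scatterer
with a polynomially bounded resolvent; we know of no other proof in this
generality.

These frequency-explicit proofs first estimate the solution operator of the
truncated problem for data located anywhere in the layer. This is the hard
step, since a wave travelling parallel to a face of the box is not damped by
the stretching at that face. In \cite{AGS26} it is done by semiclassical
propagation of singularities. We show that the step can be omitted, and obtain
the following.

\begin{informaltheorem}
For any black-box scatterer, the Cartesian PML error is bounded by the square
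of the norm of the cut-off resolvent (plus one), times a factor that is
exponentially small in the frequency and in the width and strength of the
layer, provided that this product is small. In particular,
\cite[Theorem 2.1]{AGS26} holds, even if the scaling function is not linear
near the truncation boundary.
\end{informaltheorem}

Image sources have been used for PMLs before, in the time domain in
\cite{HBR02,DJ06}, and there are related reflection arguments in
\cite{BP13,CX13}. The closest precedent for \S\ref{s:free} is the work of Lu,
Lai, and Wu \cite{LLW19} (see also \cite{Lu26}). They construct the truncated
Green's function of a two-dimensional layered medium as an image series and
prove well-posedness at every frequency in the absence of an obstacle. What we
add is that the image series, used only for sources in the unscaled region,
reduces the PML problem for an arbitrary black box to a contraction.

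\section{Statement of the main result}

\subsection{Recap of the black-box framework}

The setting is that of \cite[\S2]{AGS26}; see \cite{SZ91} and
\cite[Chapter 4]{DZ19} for background. Let $0<R_{\bb,j}<R_{\st,j}<R_{\tr,j}$
for $j=1,\dots,d$, and let $Q_\star:=\prod_j(-R_{\star,j},R_{\star,j})$. Let
\[
\cH:=\cH_0\oplus L^2(\R^d\setminus Q_\bb),
\]
where $\cH_0$ is a Hilbert space. A bounded function $\psi$ equal to a constant
$c$ on $Q_\bb$ acts on $\cH$ by $\psi(u_1,u_2):=(cu_1,\psi u_2)$. Elements
$(0,u_2)$ are identified with functions on $\R^d$ that vanish on $Q_\bb$. For
$V\supset Q_\bb$ we write $\|u\|_V:=\|1_Vu\|$, the norm being that of $\cH$ or,
for ordinary functions, of $L^2$.

Let $\Pf:=-k^{-2}\Delta$ and let $\Rf$ be the outgoing inverse of $\Pf-1$. A
function is \emph{outgoing} if, outside a compact set, it equals $\Rf f$ for
some compactly supported $f\in L^2$. The black-box operator $P$ is self-adjoint
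on $\cH$ with domain $\cD$, and $R_P:=\lim_{\eta\to0^+}(P-1-i\eta)^{-1}$. We use
only the following properties.
\begin{itemize}
\item[(B1)] If $u=(u_1,u_2)\in\cD$, then
$u_2\in H^2(\R^d\setminus\overline{Q_\bb})$ and $Pu=\Pf u_2$ outside
$\overline{Q_\bb}$.
\item[(B2)] If $u\in H^2(\R^d)$ vanishes on $Q_\bb$, then $u\in\cD$ and
$Pu=\Pf u$.
\item[(B3)] If $g\in\cH$ is compactly supported, then $R_Pg$ is the unique
outgoing solution, locally in $\cD$, of $(P-1)v=g$. The same is true of $\Rf$
and $\Pf$.
\end{itemize}
Property (B2) is usually stated for $u$ vanishing near $\overline{Q_\bb}$; the
form above follows by dilating $u$, since $P$ is closed. Property (B3) is part
of the setting of \cite[\S2.1]{AGS26}, where it is ensured by Rellich's theorem
and a unique-continuation assumption.

\subsection{Definition of the scaled operators}

Let $0<\theta<\pi/2$, and let $F_j\in C^\infty(\R)$ satisfy
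\begin{equation}\label{e:F}
F_j''\ge0,\qquad F_j=0\ \text{ on }[-R_{\st,j},R_{\st,j}],\qquad
F_j'(\pm R_{\tr,j})=\pm R_{\tr,j}.
\end{equation}
The scaling functions of \cite{AGS26} satisfy \eqref{e:F}. They are required in
addition to have $F_j''(s)>0$ for $|s|>R_{\st,j}$ and $F_j'(s)=s$ for
$|s|\ge R_{\lin,j}$, where $R_{\st,j}<R_{\lin,j}<R_{\tr,j}$. Set
\[
\gamma_j(s):=s+i(\tan\theta)F_j'(s),\qquad
\gamma(x):=\big(\gamma_j(x_j)\big)_{j=1}^d,\qquad
\Delta_\theta:=\sum_{j=1}^d\Big(\frac1{\gamma_j'(x_j)}\partial_{x_j}\Big)^2 .
\]
Then $\gamma(x)=x$ on $Q_\st$, and
\[
\gamma_j(\pm R_{\tr,j})=\pm L_j,\qquad\text{where}\quad
L_j:=(1+i\tan\theta)R_{\tr,j}.
\]
The free truncated operator is $\PfD:=-k^{-2}\Delta_\theta$, with domain
\[
\Df:=\{u\in H^1_0(Q_\tr):\Delta_\theta u\in L^2(Q_\tr)\}.
\]

By a \emph{cutoff} we mean a function $\psi\in C_c^\infty(Q_\st)$ with $\psi=1$
on $Q_\bb$. Let $\cH(Q_\tr):=\cH_0\oplus L^2(Q_\tr\setminus Q_\bb)$, and let
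$\cD(Q_\tr)$ consist of those $u\in\cH(Q_\tr)$ such that $\psi u\in\cD$ and
$(1-\psi)u\in\Df$ for every cutoff $\psi$. Define
\[
P^D_\theta u:=P(\psi u)+\PfD\big((1-\psi)u\big),\qquad
\|u\|_{\cD(Q_\tr)}^2:=\|u\|^2+\|P^D_\theta u\|^2 .
\]
By (B1), (B2), and interior regularity for $\Delta$, membership of $\cD(Q_\tr)$
can be checked with a single cutoff, and $P_\theta^Du$ does not depend on
$\psi$.

\subsection{The main result}

Let $w:=\min_j(R_{\tr,j}-R_{\st,j})$ denote the width of the layer.

\begin{theorem}[Exponential accuracy]\label{t:main}
Let $\chi$ be a cutoff. Suppose that $\mathcal J\subset(0,\infty)$ and
$M,C_M>0$ are such that $\|\chi R_P\chi\|_{\cH\to\cH}\le C_Mk^M$ for all
$k\in\mathcal J$ with $k\ge1$. Given $\delta,\epsilon>0$, there are $C,c,k_1>0$
such that the following holds whenever $w\ge\epsilon$, the $F_j$ satisfy
\eqref{e:F}, $\delta\le\theta<\pi/2$, and $k\in\mathcal J$ with $k\ge k_1$. The
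operator $P_\theta^D-1:\cD(Q_\tr)\to\cH(Q_\tr)$ has a bounded inverse, and
\[
\big\|\chi\big(R_P-(P^D_\theta-1)^{-1}\big)\chi\big\|_{\cH(Q_\tr)\to\cD(Q_\tr)}
\le C\exp(-ckw\tan\theta).
\]
\end{theorem}

This contains \cite[Theorem 2.1]{AGS26}, where also $\theta\le\pi/2-\delta$ and
$R_{\st,j}+\epsilon<R_{\lin,j}<R_{\tr,j}-\epsilon$. We deduce it from an
estimate at a single frequency. Given the cutoff $\chi$, let
\[
\ell_j:=\max_{x\in\supp\chi}|x_j|,\qquad
\ell:=\Big(\sum_j\ell_j^2\Big)^{1/2},\qquad
\Omega:=\prod_j(-\ell_j,\ell_j),
\]
so that $\supp\chi\subset\overline\Omega\subset Q_\st$. Let
\begin{equation}\label{e:mu}
\Lambda:=1+\|\chi R_P\chi\|_{\cH\to\cH},\qquad
\beta:=\frac{w}{w+\ell},\qquad
\mu:=2\beta^2k(\tan\theta)\min_jR_{\tr,j}.
\end{equation}

\begin{theorem}[The error in terms of the cut-off resolvent]\label{t:quant}
There is $C_0>0$, depending only on $Q_\bb$ and $\chi$, such that if $k\ge1$ and
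$C_0k^{2d}\Lambda e^{-\mu}\le1$, then $P^D_\theta-1$ has a bounded inverse and
\begin{equation}\label{e:quant}
\big\|\chi\big(R_P-(P^D_\theta-1)^{-1}\big)\chi\big\|_{\cH(Q_\tr)\to\cD(Q_\tr)}
\le C_0k^{2d}\Lambda^2e^{-\mu}.
\end{equation}
\end{theorem}

\paragraph{Overview of the proof.}
With no scatterer, the truncated problem is a Dirichlet problem in a box with
complex half-sides $L_j$. Its eigenvalues are explicit and not real, so
$\RfD:=(\PfD-1)^{-1}$ exists (Lemma \ref{l:invert}). We never estimate its norm.
For $f$ supported in $\Omega$, the method of images gives
\[
\RfD f=\Rf f+Kf\quad\text{in }Q_\st .
\]
The echo $Kf$ comes from sources at complex points and is exponentially small
(Lemma \ref{l:images}).

With a scatterer, the echo acts as an incident wave, and produces a total field
$Wf$ that is given by $R_P$. The PML solution with data $\chi g$ equals
$R_P\chi g+Wf$ in $Q_\st$, where $f$ is the source that it presents to the layer
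(Lemma \ref{l:equiv}). This is a fixed-point equation for $f$, and it is a
contraction because $K$ is small. Existence, uniqueness, and the error bound
follow together.

\begin{remark}[Comparison with \cite{AGS26}]
We use no pseudodifferential operators, Hamiltonian flows, or adjoint estimates,
and the scaled operator on $\R^d$ does not appear. Beyond basic elliptic theory,
the only outside results used are the asymptotics of Hankel functions and
polynomial approximation on an arc. The longer argument of \cite{AGS26} also
gives a $k$-explicit bound on $(P_\theta^D-1)^{-1}$ for data in the layer. That
bound is not part of their main theorem, and we do not reprove it.
\end{remark}

\paragraph{Why $F_j'$ need not be linear near the boundary.}
In \cite{AGS26} the solution is reflected in the real variable $x_j$, and
linearity keeps the reflected coefficients smooth. Here the source is reflected
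in the complex variable $\gamma_j$, in which the equation has constant
coefficients. The operator $K$ then depends on the layer only through
$L_1,\dots,L_d$.

\medskip
From now on $k\ge1$, and $C$ denotes constants depending only on $Q_\bb$ and
$\chi$. Functions in $L^2(\Omega)$ are extended by zero.

\section{Results about the free truncated resolvent}\label{s:free}

\begin{lemma}[Invertibility]\label{l:invert}
The operator $\PfD-1:\Df\to L^2(Q_\tr)$ has a bounded inverse $\RfD$.
\end{lemma}

We use Walsh's theorem: \emph{every continuous function on a simple arc in
$\Com$ is a uniform limit of polynomials in $z$} (a special case of
\cite[Theorem 20.5]{Ru87}). Completeness of one-dimensional PML modes was
studied earlier in \cite{KD02}.

\begin{proof}
Choose $\alpha<\pi/2$ such that $0\le\arg\gamma_j'\le\alpha$ on
$[-R_{\tr,j},R_{\tr,j}]$ for all $j$. Then $\Re\big(e^{i\alpha}(\gamma_j')^{-2}\big)$
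is bounded below by a positive constant, so $-e^{i\alpha}\Delta_\theta$
satisfies G\aa rding's inequality on $H^1_0(Q_\tr)$. By the Lax--Milgram lemma
and compactness of $H_0^1\subset L^2$, the operator $\PfD-1$ is Fredholm of index
zero. It therefore suffices to show that its range is dense.

Let $\zeta_j:=\frac\pi2(1+\gamma_j/L_j)$, so that $\zeta_j(-R_{\tr,j})=0$ and
$\zeta_j(R_{\tr,j})=\pi$. For $m\in\{1,2,\dots\}^d$, the function
$s_m(x):=\prod_j\sin(m_j\zeta_j(x_j))$ lies in $\Df$, and
\[
\PfD s_m=\frac1{(1+i\tan\theta)^2}
\sum_j\Big(\frac{\pi m_j}{2kR_{\tr,j}}\Big)^2 s_m .
\]
The eigenvalue is not real, so $s_m$ is in the range of $\PfD-1$.

It remains to show that the $s_m$ span a dense subspace, and it is enough to do
so in each variable separately. Since $\gamma_j'$ and $L_j$ both have argument in
$[0,\pi/2)$, the function $\Re\zeta_j$ increases strictly from $0$ to $\pi$.
Hence $\cos\zeta_j$ is injective on $[-R_{\tr,j},R_{\tr,j}]$, and $\sin\zeta_j$
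vanishes only at the endpoints. Suppose that $h\in L^2$ and
$\int h\sin(m\zeta_j)=0$ for all integers $m\ge1$. As $\sin(m\zeta)/\sin\zeta$ is
a polynomial of degree exactly $m-1$ in $\cos\zeta$, the function $h\sin\zeta_j$
integrates to zero against every polynomial in $\cos\zeta_j$. By Walsh's theorem
it does so against every continuous function, and thus $h=0$.
\end{proof}

On the open set $U:=\{z\in\Com^d:\sum_jz_j^2\notin(-\infty,0]\}$, let
$r(z):=(\sum_jz_j^2)^{1/2}$, with the principal branch, and let
\[
\Phi(z):=\frac{ik^d}{4(2\pi)^\nu}\,
\frac{H^{(1)}_\nu(kr(z))}{(kr(z))^{\nu}},\qquad \nu:=\frac{d-2}2 .
\]
On $\R^d\setminus\{0\}$ this is the outgoing fundamental solution, so
$\Rf f=\Phi*f$. On $U$ it is holomorphic, even in each coordinate, and, by
Bessel's equation, satisfies $(\sum_j\partial_{z_j}^2+k^2)\Phi=0$. The
asymptotics of $H_\nu^{(1)}$ at zero and at infinity
\cite[\S10.7(i), \S10.17(i)]{DLMF} give
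\begin{equation}\label{e:Phi}
|\Phi(z)|\le Ck^d\big(1+|kr(z)|^{1-d}\big)e^{-k\Im r(z)}
\qquad\text{if }z\in U\text{ and }\Im r(z)\ge0 .
\end{equation}

The next inequality is known \cite[Lemma 2.4]{CX13}, \cite[Lemma 3.7]{AGS26}; we
include a short proof.

\begin{lemma}[Complex distance]\label{l:dist}
If $a,b\in\R^d$ and $a\cdot b>0$, then $a+ib\in U$ and
$\Im r(a+ib)\ge a\cdot b/|a|$.
\end{lemma}

\begin{proof}
The number $\sum_j(a_j+ib_j)^2=|a|^2-|b|^2+2ia\cdot b$ has positive imaginary
part. Its square root $p+iq$ thus satisfies $p,q>0$, $pq=a\cdot b$, and
$p^2-q^2=|a|^2-|b|^2$. If $p>|a|$, then $q>|b|$ and $pq>a\cdot b$, which is
false. So $p\le|a|$ and $q\ge a\cdot b/|a|$.
\end{proof}

For $y\in\Omega$ and $n\in\Z^d$, define the image point $y^n\in\Com^d$ and its
sign by
\[
y^n_j:=2n_jL_j+(-1)^{n_j}y_j,\qquad \sigma_n:=(-1)^{n_1+\dots+n_d}.
\]

\begin{lemma}[Method of images]\label{l:images}
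For $f\in L^2(\Omega)$, the series
\[
Kf(x):=\sum_{n\ne0}\sigma_n\int_\Omega\Phi(x-y^n)f(y)\,dy,\qquad x\in Q_\st,
\]
defines a smooth function, and
\begin{equation}\label{e:images}
(\Pf-1)Kf=0\quad\text{and}\quad \RfD f=\Rf f+Kf\qquad\text{in }Q_\st .
\end{equation}
If $\mu\ge1$, then
\begin{equation}\label{e:K}
\|Kf\|_\Omega\le Ck^de^{-\mu}\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
Write $t:=\tan\theta$ and $N:=(n_jR_{\tr,j})_{j=1}^d$, and let
\[
u_n(x):=\int_\Omega\Phi(\gamma(x)-y^n)f(y)\,dy,\qquad x\in\overline{Q_\tr}.
\]
We prove \eqref{e:images} by showing that $\RfD f=\sum_{n\in\Z^d}\sigma_nu_n$.

\emph{The individual terms.} For $x\in\overline{Q_\tr}$ and
$y\in\overline\Omega$ we have $\gamma(x)-y^n=a+ib$, where
\begin{equation}\label{e:ab}
a_j=x_j-(-1)^{n_j}y_j-2N_j,\qquad b_j=t\big(F_j'(x_j)-2N_j\big).
\end{equation}
By \eqref{e:F}, $|F_j'(x_j)|\le R_{\tr,j}$. So if $n_j\ne0$, then $a_j$ and $b_j$
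are nonzero and have the sign of $-n_j$. If $n_j=0$ and $b_j\ne0$, then
$|x_j|>R_{\st,j}>|y_j|$, and $a_j$ and $b_j$ both have the sign of $x_j$. Thus
either $a\cdot b>0$, or $n=0$ and $b=0$. It follows that $\gamma(x)-y^n\in U$
unless $n=0$ and $x=y$.

By the chain rule, each $u_n$ with $n\ne0$ is therefore a smooth solution of
$(\Delta_\theta+k^2)u_n=0$ on $\overline{Q_\tr}$. The same holds for $u_0$ away
from $\overline\Omega$, while $u_0=\Rf f$ in $Q_\st\supset\overline\Omega$. Hence
$u_0\in H^2(Q_\tr)$ and $(-k^{-2}\Delta_\theta-1)u_0=f$.

\emph{Convergence.} Here all parameters are fixed. Let $z$ range over an open
ball in $\Com^d$ containing $\gamma(\overline{Q_\tr})$, and $y$ over $\Omega$.
Then $z-y^n=-2(1+it)N+O(1)$. By Lemma \ref{l:dist}, for large $|n|$ we have
$z-y^n\in U$ and $\Im r(z-y^n)\ge2t|N|-O(1)$. By \eqref{e:Phi} and Cauchy's
estimates, $\sum_{n\ne0}\sigma_nu_n$ converges absolutely and uniformly on
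$\overline{Q_\tr}$, with all its derivatives.

\emph{The boundary condition.} On the face $x_j=\pm R_{\tr,j}$ we have
$\gamma_j(x_j)=\pm L_j$. Replacing $n_j$ by $\pm1-n_j$ then reverses the sign of
$\sigma_n$ and of the $j$th coordinate of $\gamma(x)-y^n$. Since $\Phi$ is even in
that coordinate, the terms of $\sum_n\sigma_nu_n$ cancel in pairs on this face.
The sum therefore lies in $\Df$, and it equals $\RfD f$ by Lemma \ref{l:invert}.
Restricting to $Q_\st$ gives \eqref{e:images}.

\emph{The bound.} Let $x,y\in\Omega$ and $n\ne0$, so that $b=-2tN$ in
\eqref{e:ab}. If $n_j\ne0$, then $|N_j|\ge\ell_j+w$, and so
$\ell_j\le(1-\beta)|N_j|$. Also $|N|\ge w$. Hence
\[
a\cdot b\ge4t\sum_j|N_j|\big(|N_j|-\ell_j\big)\ge4t\beta|N|^2,\qquad
|a|\le2|N|+2\ell\le\frac{2|N|}{\beta}.
\]
Lemma \ref{l:dist} gives $k\Im r(x-y^n)\ge2\beta^2kt|N|\ge\mu|n|\ge1$. By
\eqref{e:Phi}, the kernel of $K$ is bounded on $\Omega\times\Omega$ by
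\[
Ck^d\sum_{n\ne0}e^{-\mu|n|}\le Ck^de^{-\mu}\sum_{n\ne0}e^{1-|n|},
\]
and \eqref{e:K} follows.
\end{proof}

\section{Results about the outgoing resolvent}

We record two standard estimates. Since $\chi=1$ on $\overline{Q_\bb}$, we can fix
$\phi\in C^\infty(\R^d;[0,1])$ that vanishes near $\overline{Q_\bb}$ and satisfies
\[
V:=\supp(1-\phi)\subset\{|\chi|>1/2\}\subset\Omega .
\]
In particular, $1-\phi$ is a cutoff. For any cutoff $\psi$, (B1) and (B2) give
\[
[P,\psi]u=-k^{-2}\big(2\nabla\psi\cdot\nabla u+(\Delta\psi)u\big).
\]
The coefficients vanish on $Q_\bb$, and we use the same notation when $u$ is an
ordinary function.

\begin{lemma}[Commutator estimate]\label{l:comm}
Let $\psi$ be $\chi$ or $1-\phi$. If $u$ is locally in $\cD$ on $Q_\st$, then
\[
\|[P,\psi]u\|\le C\big(\|u\|_{\supp\psi}+\|(P-1)u\|_{\supp\psi}\big).
\]
The same holds for $u\in H^2_{\mathrm{loc}}(Q_\st)$, with $\Pf$ in place of $P$.
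\end{lemma}

\begin{proof}
The function $\omega:=|\nabla\psi|^2$ is smooth, compactly supported, and zero on
$Q_\bb$. Integration by parts outside $Q_\bb$ therefore gives
\[
\int\omega|\nabla u|^2=\frac12\int(\Delta\omega)|u|^2
-\Re\int\omega\,\overline u\,\Delta u .
\]
Multiply by $k^{-4}$ and use (B1) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Enlarging the cutoff]\label{l:enlarge}
For $g\in\cH$, let $Sg:=\phi\chi g+[P,\phi]R_P\chi g\in L^2(\Omega)$. Then
\[
\|Sg\|\le C\Lambda\|g\|\qquad\text{and}\qquad
\|R_P\chi g\|_\Omega\le Ck^d\Lambda\|g\| .
\]
\end{lemma}

\begin{proof}
Let $v:=R_P\chi g$. Then $\|v\|_V\le2\|\chi v\|\le2\Lambda\|g\|$, and Lemma
\ref{l:comm} gives the first bound. The function $\phi v$ is outgoing and
$(\Pf-1)(\phi v)=Sg$, so $\phi v=\Phi*Sg$ by (B3). By \eqref{e:Phi},
$|\Phi(x)|\le Ck^d(1+|x|^{1-d})$ for real $x$, and Young's inequality gives
$\|\phi v\|_\Omega\le Ck^d\|Sg\|$. Since $\phi=1$ outside $V$, the second bound
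follows.
\end{proof}

\section{Results about the truncated resolvent}

For $f\in L^2(\Omega)$, define the total field produced by the incident wave
$Kf$:
\[
Wf:=\phi Kf-R_P[P,\phi]Kf\qquad\text{in }Q_\st .
\]
By \eqref{e:images}, $(P-1)Wf=0$ in $Q_\st$. As is usual in black-box scattering
\cite{SZ91,AGS26}, the next proof regards $\phi u$ as the solution of a free
problem.

\begin{lemma}[The PML problem as a fixed-point equation]\label{l:equiv}
Let $g\in\cH$. The map $u\mapsto f:=(\PfD-1)(\phi u)$ is a bijection from the
solutions $u\in\cD(Q_\tr)$ of $(P_\theta^D-1)u=\chi g$ onto the solutions
$f\in L^2(\Omega)$ of
\begin{equation}\label{e:fixed}
f=Sg+[P,\phi]Wf .
\end{equation}
Its inverse is given by
\begin{equation}\label{e:u}
u=R_P\chi g+Wf\ \text{ in }Q_\st,\qquad \phi u=\RfD f\ \text{ in }Q_\tr .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(P^D_\theta-1)u=\chi g$. Then $\phi u=\RfD f$, and
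\begin{equation}\label{e:f}
f=\phi\chi g+[P,\phi]u\in L^2(\Omega).
\end{equation}
By \eqref{e:images}, $u-\phi Kf=\Rf f$ in $Q_\st\setminus V$. So $u-\phi Kf$ can be
continued outside $Q_\st$ by $\Rf f$, and the result $v$ is an outgoing solution
of
\[
(P-1)v=\chi g-[P,\phi]Kf .
\]
(This is a direct computation in $Q_\st$, and both sides vanish outside
$\overline\Omega$.) By (B3), $v=R_P(\chi g-[P,\phi]Kf)$. This proves \eqref{e:u},
so $f$ determines $u$. Inserting \eqref{e:u} into \eqref{e:f} gives
\eqref{e:fixed}.

Conversely, suppose that $f$ solves \eqref{e:fixed}. Let
$v:=R_P(\chi g-[P,\phi]Kf)$, and in $Q_\st$ let $u:=v+\phi Kf=R_P\chi g+Wf$. Then,
in $Q_\st$,
\[
(P-1)u=\chi g\qquad\text{and}\qquad
(\Pf-1)(\phi u-Kf)=\phi\chi g+[P,\phi]u=f,
\]
where the last equality is \eqref{e:fixed}. In $Q_\st\setminus V$ we have
$\phi u-Kf=v$. So $\phi u-Kf$, continued outside $Q_\st$ by $v$, is an outgoing
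solution of the free equation with source $f$, and it equals $\Rf f$ by (B3). By
\eqref{e:images}, $\phi u=\RfD f$ in $Q_\st$. Now extend $u$ to $Q_\tr$ by
$\RfD f$. Then $(1-\phi)u\in\cD$ and $\phi u=\RfD f\in\Df$, so $u\in\cD(Q_\tr)$.
Finally, $(P^D_\theta-1)u=\chi g$ holds in $Q_\st$, and both sides vanish outside
$\overline\Omega$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:quant}}

\begin{proof}[Proof of Theorem \ref{t:quant}]
We take $C_0\ge e$, so that the hypothesis implies $\mu\ge1$. Let
$f\in L^2(\Omega)$. By Lemmas \ref{l:comm} and \ref{l:images},
\[
\|[P,\phi]Kf\|\le C\|Kf\|_\Omega\le Ck^de^{-\mu}\|f\| .
\]
Any $h\in\cH$ supported in $V$ can be written as $\chi g$ with $\|g\|\le2\|h\|$.
Applying this to $h=[P,\phi]Kf$ and using Lemma \ref{l:enlarge}, we obtain
$\|Wf\|_\Omega\le Ck^{2d}\Lambda e^{-\mu}\|f\|$. Since $(P-1)Wf=0$, we have
$P(\chi Wf)=\chi Wf+[P,\chi]Wf$, and Lemma \ref{l:comm} gives
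\begin{equation}\label{e:W}
\|[P,\phi]Wf\|+\|\chi Wf\|_{\cD(Q_\tr)}\le C_1k^{2d}\Lambda e^{-\mu}\|f\|,
\end{equation}
with $C_1$ depending only on $Q_\bb$ and $\chi$.

If $C_0\ge2C_1$, then $[P,\phi]W$ has norm at most $1/2$ on $L^2(\Omega)$. For
each $g\in\cH$, equation \eqref{e:fixed} then has exactly one solution, and
\begin{equation}\label{e:fbound}
\|f\|\le2\|Sg\|\le C\Lambda\|g\| .
\end{equation}
By Lemma \ref{l:equiv}, $(P_\theta^D-1)u=\chi g$ has exactly one solution, which
depends boundedly on $g$ by \eqref{e:u}. In particular, $P_\theta^D-1$ is
injective.

For general data $G\in\cH(Q_\tr)$, let $u':=\phi\RfD(\phi G)\in\cD(Q_\tr)$. The
remainder
\[
G-(P^D_\theta-1)u'=(1-\phi^2)G-[P,\phi]\RfD(\phi G)
\]
is supported in $V$, so it equals $\chi g$ for some $g$ depending boundedly on
$G$. Adding the corresponding solution to $u'$ solves the problem with data $G$.
Thus $P_\theta^D-1$ has a bounded inverse.

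Finally, \eqref{e:u} gives
\[
\chi\big((P^D_\theta-1)^{-1}-R_P\big)\chi g=\chi Wf ,
\]
and \eqref{e:quant} follows from \eqref{e:W} and \eqref{e:fbound}, after
increasing $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $c:=\epsilon^2/(\epsilon+\ell)^2$. Since $\min_jR_{\tr,j}\ge w\ge\epsilon$ and
$\theta\ge\delta$, \eqref{e:mu} gives
\[
\mu\ge2ckw\tan\theta\ge ck\epsilon\tan\delta+ckw\tan\theta .
\]
For $k\in\mathcal J$ with $k\ge1$, it follows that
\[
C_0k^{2d}\Lambda^2e^{-\mu}\le
\Big[C_0(1+C_M)^2k^{2d+2M}e^{-ck\epsilon\tan\delta}\Big]e^{-ckw\tan\theta}.
\]
Choose $k_1\ge1$ so that the bracket is at most $1$ for $k\ge k_1$. This choice
does not depend on $\theta$, the $R_{\tr,j}$, or the $F_j$. Since $\Lambda\ge1$,
Theorem \ref{t:quant} applies and gives the result.
\end{proof}

\end{document}
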